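\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the quantum ordering theorem for geodesic functions
of orbifold Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chekhov and Mazzocco on the quantum
ordering of geodesic functions for curves enclosing two orbifold points or holes.
A quantum flip acts on strings of edge matrices through one explicit $2\times2$
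matrix, and checking this takes two matrix identities with commuting entries.
The same computation serves for inner and pending edges, and an eigenvalue of
this matrix gives the invariance under the flip of the root edge. We also obtain
an invariant formula for paths that return to the root edge, where the original
formula can fail.
\end{abstract}

\section{Introduction}

Teichm\"uller spaces of surfaces with holes were quantized by Chekhov and Fock
\cite{CF1} and by Kashaev \cite{Ka}. The coordinates are attached to the edges of
a fat graph, and the mapping class group (MCG) acts by flips of edges, which are
expressed through Faddeev's quantum dilogarithm \cite{Fa}. Chekhov and Shapiro
\cite{CS} included orbifold points of arbitrary order in the classical theory by
means of pending edges, which have flips of their own.

A classical geodesic function is the trace of a string of $2\times2$ matrices.
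After quantization its factors must be ordered compatibly with the flips
\cite{CF2}. Chekhov and Penner \cite{CP} found that a flip of an inner edge
multiplies a naturally ordered open string by a power of $q$. Chekhov and
Mazzocco \cite{CM} extended this to pending edges and deduced their main theorem.
It says that the monodromy matrix $M$ about one orbifold point, based at another
one called the root, is invariant under flips of all edges but the root edge, and
that for a simple path a linear combination $b+c+\omega_0a$ of its entries is a
Hermitian operator invariant under flips of the root edge too.

Their proof rests on six identities between matrices with noncommuting entries,
to be checked entry by entry; the same approach underlies \cite{CM2,CMR}. The
invariance at the root edge is stated in \cite{CM} without a computation.
For surfaces without orbifold points, a general solution of the ordering problem
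is the quantum trace of Bonahon and Wong \cite{BW}, which is built from state sums
for tangles or, in L\^e's approach \cite{Le}, from skein algebras of marked
surfaces. Gabella \cite{Ga} closes up an ordered path by inserting $R$-matrices,
one for each further passage through the base edge.

Here we replace the six identities by one intertwining relation,
Lemma~\ref{lem:K}. Its proof uses the difference equation of the dilogarithm and
two identities between matrices with commuting entries. It applies to both kinds
of flips and all winding numbers, also when some of the neighbouring edges
coincide, and no powers of $q$ need to be tracked. The root edge is handled by
evaluating the same relation on an eigenvector. We use no skein theory. The only
results we quote are the basic properties of the dilogarithm and, as in
\cite{CM}, the fact that fat graphs are connected by flips.

The statements of \cite{CM} on simple paths tacitly assume that the path does not
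return to the root edge. We show by an example that this assumption is necessary.
Our argument also gives a formula, (\ref{eq:G}) below, that is invariant for all
paths and equals $b+c+\omega_0a$ under the assumption.

Several devices are borrowed. Writing a flip as a linear substitution followed by
a conjugation is standard; see Fock and Goncharov \cite{FG}. Half-edge variables
are the triangle algebras used in \cite{BW}. The identity $X_{2Z}=X_ZF_0X_Z$, by
which we treat an inner edge as a doubled pending edge, appears in \cite{CM}. The
shifts of the root parameter in (\ref{eq:G}) are modelled on fusion with a
two-dimensional representation, familiar from the loop operators of Liouville
theory \cite{DGOT}.

Section~\ref{s:graph} fixes the notation. In Sec.~\ref{s:flip}, we describe the
quantum flips and prove the intertwining relation. In Sec.~\ref{s:order}, we state
and prove the ordering theorem.

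\section{Fat graphs and strings of matrices}\label{s:graph}

\subsection{Spines and flips}\label{ss:spines}

Let $\Sigma$ be a connected oriented surface with at least one hole and with
marked points $p_0,\dots,p_{r-1}$, $r\ge2$. The point $p_j$ carries parameters
$\theta_j$ and $\omega_j=2\cosh\theta_j$. An orbifold point of order $m$ has
$\theta_j=i\pi/m$, while a real $\theta_j$ represents a further hole
(Remark~\ref{rem:holes}).

\begin{definition}
A \emph{spine} $\Gamma$ is a graph embedded in $\Sigma$, taken up to isotopy,
that has one-valent vertices at the marked points, is three-valent elsewhere, and
whose faces are discs with one hole each. Edges ending at marked points are
\emph{pending}; the others are \emph{inner}. As in \cite{CM}, we consider spines
having a three-valent vertex.
\end{definition}

If the holes are shrunk to punctures, a spine is dual to a decomposition of
$\Sigma$ into ideal triangles and monogons, with one monogon around each marked
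point. The \emph{flip} of an inner edge with distinct endpoints changes the
diagonal of a quadrilateral. A monogon and the triangle next to it form a bigon,
and the flip of the corresponding pending edge moves the monogon to the other
corner of this bigon. We shall use \emph{flip connectivity}: any two such
decompositions of a surface, which may have a boundary made of ideal arcs, are
related by finitely many flips \cite[Sec.~4]{FST}.

\subsection{Quantum shear coordinates}

Fix $\hbar>0$ and put $\eta=i\pi\hbar$, $q=e^\eta$. Attach a variable to each
half-edge at each three-valent vertex. We set $[U,V]=2\eta$ if $V$ follows $U$
clockwise at a vertex, and variables at different vertices commute. The
\emph{shear coordinate} of an edge is the sum of its half-edge variables, of
which a pending edge has only one. These coordinates have the commutation
relations of \cite{CF1,CM}. We work in the $*$-algebra with basis $e^U$, where $U$
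runs over real linear combinations of the variables and
\begin{equation}\label{eq:Weyl}
e^Ue^V=e^{[U,V]/2}e^{U+V},\qquad (e^U)^*=e^U .
\end{equation}

\subsection{Monodromy matrices}

Products of matrices over this algebra are ordinary matrix products; this is the
\emph{natural ordering}. We write $\doteq$ for equality up to a nonzero complex
factor. The matrices
\[
X_U=\mat{0}{-e^{U/2}}{e^{-U/2}}{0},\quad R=\mat{1}{1}{-1}{0},\quad
L=\mat{0}{1}{-1}{-1},\quad F_\omega=\mat{0}{1}{-1}{-\omega}
\]
satisfy
\begin{equation}\label{eq:rules}
X_U^2=F_0^2=RL=-1,\qquad L=R^2,\qquad X_UF_0X_V=e^{[U,V]/8}X_{U+V}.
\end{equation}

We call $p_0$ the \emph{root}. Let $S$ and $T$ be the pending edges at $p_0$ and
$p_1$, and let $\gamma$ be any path from $p_0$ to $p_1$ whose interior avoids the
marked points. Push $\gamma$ onto the spine, removing backtracks and windings
about its own ends. Then write, from left to right,
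\begin{itemize}
\item $X_U$ for each edge $U$ traversed;
\item $R$ or $L$ for each turn, according as the outgoing half-edge follows or
precedes the incoming one clockwise;
\item $F_{\omega_j}^k$ for going $k$ times around $p_j$. The positive sense is that
of a path running along a face with all turns $L$.
\end{itemize}
This gives a string $P=X_S\cdots X_T$. The \emph{monodromy matrix} is
\begin{equation}\label{eq:M}
M=-P\,F_{\omega_1}P^{-1}.
\end{equation}
By (\ref{eq:rules}), $P^{-1}$ is the string of the reversed path up to sign. So
$M$ is the matrix of \cite[Sec.~4.2]{CM}, normalized to have classical trace
$\omega_1$. The classical geodesic function of the curve surrounding $\gamma$ is
$\tr(F_{\omega_0}M)$. We say that $\gamma$ \emph{returns to the root} in $\Gamma$
if $X_S$ occurs more than once in $P$.

\begin{remark}\label{rem:holes}
Suppose that a hole is bounded by a loop with coordinate $\ell$, attached to an
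edge $U$. Then $\ell$ commutes with all shear coordinates, and every excursion
around the loop contributes, up to sign, a power of
\[
X_ULX_\ell LX_U=X_{U+\ell/2}\,F_\omega\,X_{U+\ell/2},\qquad
\omega=2\cosh(\ell/2).
\]
The hole may thus be treated as a marked point with $\theta=\ell/2$ and pending
edge $U+\ell/2$, as in \cite{CM2}; this is how holes occur as ends of $\gamma$.
Besides flips, the MCG transformations of \cite{CM} include the change of
decoration $(U,\ell)\mapsto(U+\ell,-\ell)$. It fixes $U+\ell/2$ and $\omega$, hence
all our strings, so only flips need to be considered.
\end{remark}

\section{Quantum flips of inner and pending edges}\label{s:flip}

\subsection{The flip as a conjugation}

The quantum dilogarithm is a meromorphic function $\Phi$ with the properties
\cite{Fa,FG}
\begin{equation}\label{eq:Phi}
\Phi(x+\eta)=(1+e^x)\,\Phi(x-\eta),\qquad \overline{\Phi(\bar x)}\,\Phi(x)=1,
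\qquad \phi^\hbar(x)-\phi^\hbar(-x)=x,
\end{equation}
where $\phi^\hbar=2\eta\,\frac{d}{dx}\log\Phi$. Let $Z$ be the edge to be flipped,
and define
\[
\begin{array}{llll}
z=Z/2,&\omega=0,&\Psi(x)=\Phi(x)&\text{if $Z$ is inner},\\[2pt]
z=Z,&\omega=\omega_j,&\Psi(x)=\Phi(x+\theta_j)\Phi(x-\theta_j)\quad
&\text{if $Z$ is pending at $p_j$}.
\end{array}
\]
Write $y=e^z$ and $F=F_\omega$. In both cases,
\begin{equation}\label{eq:Psi}
\Psi(Z+\eta)=f\,\Psi(Z-\eta),\qquad f=1+\omega y+y^2=\det(y-F).
\end{equation}
Here we have adjoined to the algebra all meromorphic functions of $Z$, with
\begin{equation}\label{eq:shift}
h(Z)\,e^U=e^U\,h(Z+[Z,U]),\qquad h^*(x)=\overline{h(\bar x)}.
\end{equation}
We abbreviate $\Psi(Z)$ to $\Psi$.

At each three-valent end of $Z$, name the half-edges $(Z,A,B)$ in clockwise order,
so that $[Z,A]=[B,Z]=2\eta$. We call the last two the \emph{legs} of types $A$ and
$B$. There are four legs or two, and they are distinct variables even when two of
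them are halves of one edge. Put
\[
Z'=-Z,\qquad A'=A,\qquad B'=B+2z,
\]
and leave the remaining half-edges unchanged. Then $[Z',B']=[A',Z']=2\eta$, and
primed legs of the same type commute. Also $[B',A']=[B,A]+2[z,A]$ equals $2\eta$
if the two legs share a vertex after the flip, and $0$ otherwise. These are the
relations of the flipped spine $\widetilde\Gamma$, in which the clockwise order is
$(Z',B',A')$.

If $O$ is an expression defined for every spine, let $O'$ denote its version for
$\widetilde\Gamma$ written in the primed variables. The \emph{quantum flip} sends
this version to $\Psi O'\Psi^{-1}$. It is a $*$-homomorphism, since
$\Psi^*=\Psi^{-1}$ for real or imaginary $\theta_j$. To compare with \cite{CM}, put
$\psi=2\eta\,\frac{d}{dx}\log\Psi$. Then
\[
\Psi A'\Psi^{-1}=A+\psi(Z),\qquad \Psi B'\Psi^{-1}=B+2z-\psi(Z)=B-\psi(-Z),
\]
which are the flip formulas of \cite[Sec.~3.3]{CM}. Adding two legs gives the
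usual rules for coinciding edges. Thus $O$ is \emph{invariant} under the flip when
\[
O'=\Psi^{-1}O\,\Psi .
\]

\subsection{The intertwining relation}

This subsection and Sec.~\ref{ss:strings} do not use the involution $*$, so their
results hold for \emph{arbitrary complex} $\theta_j$. Assign to the legs the
matrices
\[
Y_A=X_ALX_z,\qquad Y_B=X_BRX_z,\qquad
Y'_A=X_ARX_{-z},\qquad Y'_B=X_{B+2z}LX_{-z}F .
\]
A \emph{passage} is a part of the path that enters the neighbourhood of $Z$ along
a leg $D$ and next leaves it along a leg $E$. Its string begins and ends with the
edge matrices of these two legs.

\begin{lemma}\label{lem:pass}
The string of a passage is $\pm Y_DF^kY_E^{-1}$ before the flip and
$\pm Y'_DF^k(Y'_E)^{-1}$ after it, with the same integer $k$.
\end{lemma}

\begin{proof}
Let $Z$ be pending. The first formula holds with $k$ the number of turns around
the marked point; for $k=0$ it reduces by (\ref{eq:rules}) to the direct turn from
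one leg to the other. After the flip, the direct route between the legs passes on
the other side of the marked point, so the passage $X_ALX_ZFX_ZLX_B$ becomes the
direct turn. Hence the number of turns drops by one for passages from $A$ to $B$,
rises by one from $B$ to $A$, and is otherwise unchanged. The factor $F$ in $Y'_B$
makes exactly this correction.

Let $Z$ be inner. Then $X_{\pm Z}=X_{\pm z}FX_{\pm z}$, so the first formula holds
with $k=1$ if the passage traverses $Z$ and $k=0$ if it does not. Only the parity
of $k$ matters, as $F^2=-1$. The flip changes this parity precisely when $D$ and
$E$ have different types, and the factor $F$ in $Y'_B$ again makes the correction.
\end{proof}

\begin{lemma}\label{lem:K}
The matrix
\[
K=\Psi(Z-\eta)\,(y-F)
\]
is invertible, commutes with $F$, and satisfies $\Psi\,Y'_E\doteq Y_E\,K$ for every
leg $E$.
\end{lemma}

\begin{proof}
The first two claims are clear from (\ref{eq:Psi}). Moving $\Psi$ to the right by
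(\ref{eq:shift}), and using (\ref{eq:Psi}) and (\ref{eq:Weyl}), we get
\begin{align*}
\Psi X_A&=X_A\diag(1,f)\,\Psi(Z-\eta),\\
\Psi X_{B+2z}&=X_{B+2z}\diag(f,1)\,\Psi(Z-\eta)
\doteq X_B\diag(f/y,y)\,\Psi(Z-\eta).
\end{align*}
Everything to the right of $X_A$ or $X_B$ now depends on $Z$ alone, and it remains
to multiply out:
\begin{align*}
\diag(1,f)\,RX_{-z}&=y^{-1/2}\mat{y}{-1}{0}{f}=LX_z\,(y-F),\\
\diag(f/y,y)\,LX_{-z}F&=y^{-1/2}\mat{0}{f}{-y}{1-f}=-RX_z\,(y-F).\qedhere
\end{align*}
\end{proof}

\section{Ordering of quantum geodesic functions}\label{s:order}

\subsection{Transformation of monodromy matrices}\label{ss:strings}

\begin{prop}\label{prop:M}
If $Z\ne S$, then $M'=\Psi^{-1}M\Psi$. If $Z=S$, then $M'=N^{-1}MN$, where $N$ is
$K$ or $KF^{-1}$.
\end{prop}

\begin{proof}
Split the matrix of each inner edge other than $Z$ into its two halves by the last
identity in (\ref{eq:rules}). Up to a constant, $P$ becomes a product of passages
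and of matrices that commute with $\Psi$ and are unaffected by the flip. If $Z=T$
there is also a final factor $Y_E$, and if $Z=S$ an initial factor $Y_E^{-1}$.

By Lemma~\ref{lem:K}, $Y'_E\doteq\Psi^{-1}Y_EK$. Since $K$ commutes with $F$, it
cancels from each passage in Lemma~\ref{lem:pass}, which is therefore conjugated
by $\Psi$ up to a constant. In an end factor, the flip replaces $Y_A$ by $Y'_A$ and
$Y_B$ by $Y'_BF^{-1}$; that is, it replaces $Y_E$ by a multiple of
$\Psi^{-1}Y_EN$. Hence
\[
P'\doteq\Psi^{-1}P\,\Psi\quad(Z\ne S,T),\qquad
P'\doteq\Psi^{-1}PN\quad(Z=T),\qquad
P'\doteq N^{-1}P\,\Psi\quad(Z=S).
\]
In (\ref{eq:M}) the constant cancels. So does the factor to the right of $P$,
because it commutes with $F_{\omega_1}$.
\end{proof}

\subsection{The invariant geodesic function}

Following \cite{CM}, put $a=-qM_{22}$, $b=-M_{12}$, $c=M_{21}$. Let $M(\theta)$ be
the matrix $M$ with $\theta_0$ replaced by a complex variable $\theta$; it depends
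on $\theta$ only if $\gamma$ returns to the root. Define
\begin{equation}\label{eq:G}
H(\theta)=\begin{pmatrix}1&e^\theta\end{pmatrix}M(\theta)
\begin{pmatrix}1\\-e^\theta\end{pmatrix},\qquad
G=\frac{H(\eta+\theta_0)-H(\eta-\theta_0)}{2q\sinh\theta_0}.
\end{equation}
As $H$ is a Laurent polynomial in $e^\theta$, the quotient $G$ is a polynomial in
$\omega_0$ and is also defined at $\theta_0=0$.

\begin{theorem}\label{thm:main}
Let $\gamma$ be any path from $p_0$ to $p_1$.
\begin{itemize}
\item[\rm(a)] The matrix $M$ is invariant under the quantum flip of every edge other
than the root edge. Hence so is any product of such matrices and of $F_{\omega_0}$.
\item[\rm(b)] The operator $G$ is invariant under all quantum flips, and its classical
limit is $\tr(F_{\omega_0}M)$. In every spine in which $\gamma$ does not return to
the root,
\[
G=b+c+\omega_0a .
\]
\item[\rm(c)] If $\gamma$ is simple, then $G$ is Hermitian. If in addition $\gamma$
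does not return to the root, then flips of edges other than the root edge bring
$M$ to the form
\begin{equation}\label{eq:normal}
X_SLX_TF_{\omega_1}X_TRX_S=
\mat{qe^{-T}+\omega_1}{-e^{S-T}-e^{S+T}-\omega_1e^S}{e^{-S-T}}{-q^{-1}e^{-T}},
\qquad [T,S]=2\eta,
\end{equation}
in the coordinates of the final spine. In the original spine, $a$, $b$, $c$ are
Hermitian and $M_{11}=qa+\omega_1$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is the first case of Proposition~\ref{prop:M}.

(b) If $Z\ne S$, then $\Psi$ does not involve $\theta_0$. Proposition~\ref{prop:M}
then shows that $M(\theta)$ is invariant for every $\theta$, and hence so is $G$.

Let $Z=S$, and apply Proposition~\ref{prop:M} with root parameter $\theta$. The row
and the column in (\ref{eq:G}) are eigenvectors of $F_{2\cosh\theta}$, both with
eigenvalue $-e^\theta$. They are therefore eigenvectors of $K$, with eigenvalue
\[
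\kappa=\Phi(S+\theta-\eta)\,\Phi(S-\theta-\eta)\,(e^S+e^\theta)
=e^\theta\,\Phi(S+\theta-\eta)\,\Phi(S-\theta+\eta)
\]
by (\ref{eq:Phi}). It follows that $H'(\theta)=\kappa^{-1}H(\theta)\kappa$. For both
values $\theta=\eta\pm\theta_0$, we have
$\kappa\doteq\Phi(S+\theta_0)\Phi(S-\theta_0)$, which is the function $\Psi$ of the
actual flip. Thus both terms of $G$ are invariant. The case $\theta_0=0$ follows by
continuity.

If $\gamma$ does not return to the root, then
$H(\theta)=M_{11}+e^\theta(b+c)+q^{-1}e^{2\theta}a$ with coefficients independent
of $\theta$, and (\ref{eq:G}) gives $G=b+c+\omega_0a$. At $\eta=0$ the same
computation applies to every path, because $M(\theta_0)=M(-\theta_0)$. It gives
$M_{21}-M_{12}-\omega_0M_{22}=\tr(F_{\omega_0}M)$.

(c) We use the dual picture of Sec.~\ref{ss:spines}. Join a puncture to $p_0$ by a
simple arc $\delta$ that meets $\gamma$ only at $p_0$. If $\gamma$ does not return
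to the root, it can be drawn so that it meets the root monogon only in an initial
segment, and we take $\delta$ inside this monogon. Draw a second arc from the same
puncture to $p_1$, alongside $\delta\cup\gamma$. The boundaries of thin monogons
around these two arcs are two sides of an ideal triangle that $\gamma$ crosses
once. Complete this to a decomposition of $\Sigma$. The second arc can be drawn on
either side of $\delta\cup\gamma$, and for one of these choices the dual spine has
$P=X_SLX_T$.

By flip connectivity, this spine can be reached from $\Gamma$. If $\gamma$ does not
return to the root, the two decompositions have the same root monogon. We then
apply flip connectivity to its complement, so that the root edge is never flipped.

In the final spine, multiplying out gives (\ref{eq:normal}). There $a$, $b$, $c$ and
$G$ are Hermitian, and $M_{11}=qa+\omega_1$. Quantum flips are $*$-homomorphisms, so
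by (a) and (b) the asserted properties pass back to $\Gamma$ one flip at a time.
\end{proof}

\begin{remark}
The condition that $\gamma$ not return to the root is needed in (c), since flips of
the other edges preserve the number of returns. It is also needed for the
invariance of $b+c+\omega_0a$, even when $\gamma$ is simple. Take a sphere with one
hole and three orbifold points of order two, and a spine with three pending edges
$S,V,T$ in clockwise order. Consider the simple path with string
\[
P=X_SRX_VF_0X_VLX_SF_{\omega_0}X_SLX_T,\qquad \omega_0=0 .
\]
With $h=2\cosh S+2\cosh\theta$, the part of $H(\theta)$ of degree $2$ in $e^V$ and
degree $-1$ in $e^T$ is
\[
(e^{S/2}+e^{\theta-S/2})\;e^V\,h\,e^{-T}\,h\,e^V\;(e^{-S/2}+e^{\theta+S/2}).
\]
Writing $W=2V-T$, the corresponding parts of $G$ and of $b+c$ both have the form
\[
e^{W+3S}+\lambda\,(e^{W+S}+e^{W-S})+e^{W-3S},
\]
with $\lambda=q^4+1+q^{-4}$ for $G$ and $\lambda=q^2+1+q^{-2}$ for $b+c$. After the
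flip of $S$ the path no longer returns to the root, so Theorem~\ref{thm:main} gives
$\Psi(b'+c')\Psi^{-1}=G$. This differs from $b+c$ whenever $q^6\ne1$.
\end{remark}

\section{Conclusion}

The invariance statements in the ordering theorem of \cite{CM} all come from the
matrix $K=\Psi(Z-\eta)(y-F)$. In the middle of a path it cancels between the
entrance and the exit of each passage. At the far end it cancels because it
commutes with the rotation $F_{\omega_1}$. At the root it survives, and its
eigenvalue at $\theta=\eta\pm\theta_0$ is a multiple of the function that implements
the flip. This last fact gives the operator $b+c+\omega_0a$ together with its
extension (\ref{eq:G}) to all spines.

\end{document}
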